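\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ind}{\!\uparrow}
\newcommand{\res}{\!\downarrow}

\title[Foulkes characters and decomposition numbers]{Foulkes characters
and a short proof of the Giannelli--Wildon theorem on decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Giannelli and Wildon describes certain columns of the
decomposition matrices of symmetric groups in odd characteristic $p$, in terms
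of partitions with a given $p$-core and a given number of odd parts. It was
proved by determining the vertices of the summands of twisted Foulkes modules.
We give a short proof that uses neither vertices nor the Brauer morphism. It is
obtained by evaluating the ordinary characters of these modules on permutations
having a cycle of length $p$. The same calculation shows that the hypothesis of
the theorem is necessary as well as sufficient.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The decomposition matrices of symmetric groups are unknown in general, and in
blocks of large weight few of their columns have an explicit description. One
family of such columns was found by Giannelli and Wildon in \cite{GW}, using
local representation theory. The purpose of this paper is to deduce their
theorem from an elementary character calculation.

Our notation is that of \cite{James}. Throughout, $p$ is an odd prime. Each
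partition $\mu$ of $n$ labels an irreducible character $\chi^\mu$ of $S_n$ and a
Specht module $S^\mu$. Each $p$-regular partition $\nu$ of $n$ (one in which no
part occurs $p$ or more times) labels a simple module $D^\nu$ in characteristic
$p$. The decomposition number $d_{\mu\nu}$ is the multiplicity of $D^\nu$ as a
composition factor of $S^\mu$.

Let $\gamma$ be a $p$-core and let $k \in \N_0$. Among the partitions that have
$p$-core $\gamma$ and exactly $k$ odd parts, let $w_k(\gamma)$ be the least weight
that occurs, and let $\E_k(\gamma)$ be the set of those having this weight. (Cores
and weights are recalled in \S 2.) We shall prove the following result, which is
\cite[Theorem~1.1]{GW}.

\begin{theorem}[Giannelli--Wildon]\label{thm:main}
Fix an odd prime $p$, a $p$-core $\gamma$ and $k \in \N_0$, and put
$n = |\gamma| + w_k(\gamma)p$. Assume that either $k < p$ or
\[ w_{k-p}(\gamma) \ne w_k(\gamma) - 1. \]
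Then there are $p$-regular partitions $\nu_1, \ldots, \nu_c$ of $n$ and a
decomposition $\E_k(\gamma) = \X_1 \sqcup \cdots \sqcup \X_c$ such that, for each
$j$, the partition $\nu_j$ is the unique maximal element of $\X_j$ in the
dominance order and, for every partition $\mu$ of $n$,
\[ d_{\mu\nu_j} = \begin{cases} 1 & \text{if $\mu \in \X_j$,} \\
0 & \text{otherwise.} \end{cases} \]
\end{theorem}

The substance of Theorem~\ref{thm:main} is that
\[ \Psi_k^\gamma = \sum_{\lambda \in \E_k(\gamma)} \chi^\lambda \]
is the character of a projective module. It is the character of a summand of a
twisted Foulkes module, and for such a summand projectivity can be tested on
character values at elements of order $p$. Every element of order $p$ has a
$p$-cycle, so the next theorem supplies all the values that are needed.

\begin{theorem}\label{thm:values}
Let $\gamma$ be a $p$-core, let $k \in \N_0$, and suppose that
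$n = |\gamma| + w_k(\gamma)p$ is at least $p$. Let $z$ be the $p$-cycle
$(n-p+1, \ldots, n)$. For all $h \in S_{n-p}$ we have
\[ \Psi_k^\gamma(hz) = \begin{cases}
\Psi_{k-p}^\gamma(h) & \text{if $k \ge p$ and $w_{k-p}(\gamma) = w_k(\gamma)-1$,} \\
0 & \text{otherwise.} \end{cases} \]
\end{theorem}

The first case also accounts for the hypothesis in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:converse}
If $k \ge p$ and $w_{k-p}(\gamma) = w_k(\gamma) - 1$, then the conclusion of
Theorem~\ref{thm:main} is false.
\end{proposition}

\subsection*{Background on Theorem~\ref{thm:main}}
The proof in \cite{GW} applies the Brauer morphism for $p$-permutation modules
\cite{Broue} to find the vertices and Green correspondents of all summands of the
twisted Foulkes modules. The Brauer correspondence for blocks then excludes
non-projective summands from the block in question, and Scott's lifting theorem
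is used to pass to characteristic zero. Similar methods were applied to other
Foulkes modules by Giannelli \cite{Giannelli}. More recently, building on
\cite{Turek}, Hemmer and Turek \cite{HT} identified the sets $\X_j$ and obtained
explicit columns in every block. They too prove projectivity with the Brauer
morphism, for which they develop a Mackey formula, and they prove
indecomposability with the Jantzen--Schaper formula. We know of no earlier proof
of Theorem~\ref{thm:main} that avoids the Brauer morphism.

Several ingredients of our proof come from \cite{GW}: the choice of module, the
use of the minimality of $w_k(\gamma)$ and of a vertical $p$-hook, and the final
appeal to Brauer reciprocity. The observation that an involution centralizing a
permutation either fixes a given $p$-cycle pointwise or exchanges it with another
underlies \cite[Lemma~4.2]{GW}. The projectivity test, Lemma~\ref{lemma:test}, is
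a standard fact from the theory of permutation modules (see \cite{Scott} and
\cite[\S II.12]{Landrock}); we include its proof. Our contribution is to replace
the local analysis by one count, Lemma~\ref{lemma:count}, and the
Murnaghan--Nakayama rule. No result of \cite{GW} or \cite{HT} is used in the
proofs. We do not recover the description of vertices in \cite{GW}, or the
identification of the $\X_j$ in \cite{HT}; neither is part of
Theorem~\ref{thm:main}.

\subsection*{Outline}
In \S 2 we state the classical results that we use and prove the projectivity
test. In \S 3 we express the character of a twisted Foulkes module as a signed
count of involutions, and evaluate it on permutations with a $p$-cycle.
Theorems~\ref{thm:values} and~\ref{thm:main} follow in \S 4. In \S 5 we prove
Proposition~\ref{prop:converse} and give an example.

\section{Preliminaries on characters and blocks}

\subsection*{Hooks and cores}
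By a \emph{$p$-hook} we mean a rim hook with $p$ boxes. Removing $p$-hooks from a
partition for as long as possible leaves its \emph{$p$-core}, which does not
depend on the choices made \cite[\S 2.7]{JK}. The number of hooks removed is its
\emph{weight}.

To see that $w_k(\gamma)$ exists, take $N \ge k$ such that $\gamma$ has at most
$N$ parts. As $p$ is odd, we can choose integers $a_1 \ge \cdots \ge a_N \ge 0$
so that $\gamma_i + pa_i$ is odd precisely when $i \le k$. The partition
$(\gamma_1 + pa_1, \ldots, \gamma_N + pa_N)$ has $k$ odd parts, and is obtained
from $\gamma$ by adding horizontal $p$-hooks, working from the top row down.

All our class functions are rational-valued, and $\langle\ ,\ \rangle$ denotes
their usual inner product. Given a class function $\xi$ of $S_n$, where
$n \ge p$, define a class function $\partial \xi$ of $S_{n-p}$ by
\[ (\partial\xi)(h) = \xi(hz), \qquad \text{where } z = (n-p+1, \ldots, n). \]

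\begin{theorem}[Murnaghan--Nakayama rule {\cite[2.4.7]{JK}}]\label{thm:MN}
If $\lambda$ is a partition of $n \ge p$ then
$\partial\chi^\lambda = \sum_\mu \pm \chi^\mu$, summed over the partitions $\mu$
obtained by removing one $p$-hook from $\lambda$. The sign is positive exactly
when the hook meets an odd number of rows.
\end{theorem}

The proofs use only that each such $\mu$ has the same $p$-core as $\lambda$.

\subsection*{Projective modules}
We work over the $p$-adic integers $\Z_p$. A \emph{lattice} is a module that is
free of finite rank over $\Z_p$. Recall that $\Q_p$ and $\F_p$ are splitting
fields for $S_n$.

\begin{theorem}\label{thm:standard}
Let $n \in \N_0$.
\begin{enumerate}
\item[(i)] Let $M$ be a $\Z_pS_n$-lattice with character
$\sum_\lambda m_\lambda \chi^\lambda$ and let $\gamma$ be a $p$-core. Then $M$ has
a direct summand whose character is the sum of those terms
$m_\lambda\chi^\lambda$ for which $\lambda$ has $p$-core $\gamma$.
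\item[(ii)] The characters of the indecomposable projective $\Z_pS_n$-lattices
are $\psi^\nu = \sum_\mu d_{\mu\nu}\chi^\mu$, for $\nu$ a $p$-regular partition
of $n$.
\item[(iii)] If $\nu$ is $p$-regular then $d_{\nu\nu} = 1$, and $d_{\mu\nu} = 0$
unless $\nu$ dominates $\mu$.
\end{enumerate}
\end{theorem}

Part (i) is the decomposition of $M$ into blocks, which are labelled by $p$-cores
by the Brauer--Robinson theorem (Nakayama's Conjecture) \cite[6.1.21]{JK}. Part
(ii) is Brauer reciprocity \cite[\S 14.4, \S 15.4]{Serre}, and (iii) is
\cite[Corollaries 12.2 and 12.3]{James}.

\begin{lemma}\label{lemma:test}
Let $K$ be a subgroup of a finite group $G$, and let $\varepsilon$ be a
$\Z_pK$-lattice of rank one on which $K$ acts by signs. Let $U$ be a direct
summand of $\varepsilon\ind_K^G$. If the character of $U$ vanishes on all elements
of order $p$, then $U$ is projective.
\end{lemma}

\begin{proof}
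Let $P$ be a Sylow $p$-subgroup of $G$. Since $p$ is odd, every $p$-subgroup of
$K$ acts trivially on $\varepsilon$. So, by Mackey's formula, the restriction of
$\varepsilon\ind_K^G$ to $P$ is a direct sum of transitive permutation modules.
Each of these is indecomposable, because its reduction modulo $p$ has a
one-dimensional fixed space, while every non-zero $\F_pP$-module has a non-zero
fixed vector. By the Krull--Schmidt theorem for $\Z_pP$-lattices, $U\res_P$ is
also a direct sum of transitive permutation modules. Thus $U$ has a basis
permuted by $P$.

The character of $U$ at $g \in P$ is the number of basis elements fixed by $g$.
Hence no element of order $p$ in $P$ fixes a basis element, all stabilizers are
trivial, and $U\res_P$ is free. As the index of $P$ is invertible in $\Z_p$, the
lattice $U$ is a direct summand of the free module $U\res_P\ind^G$.
\end{proof}

\section{Twisted Foulkes modules and their characters}

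Let $n = 2m+k$, where $m$, $k \in \N_0$. The centralizer in $S_n$ of
$(1,2)\cdots(2m-1,2m)$ is $K = (S_2 \wr S_m) \times S_k$. Let $\varepsilon$ be the
$\Z_pK$-lattice of rank one on which $S_2 \wr S_m$ acts trivially and $S_k$ acts
by its sign. The \emph{twisted Foulkes module} is
\[ H^{(2^m;\,k)} = \varepsilon\ind_K^{S_n}. \]
The cosets of $K$ correspond to the permutations $\sigma \in S_n$ such that
$\sigma^2 = 1$ and the set $\Fix \sigma$ of fixed points has size $k$. By the
formula for an induced character, the character of $H^{(2^m;\,k)}$ is therefore
\begin{equation}\label{eq:phi}
\phi_{n,k}(g) = \sum_{\substack{\sigma^2 = 1,\ \sigma g = g\sigma \\
|\Fix\sigma| = k}} \sgn\bigl( g|_{\Fix \sigma} \bigr).
\end{equation}
We take \eqref{eq:phi} as the definition of $\phi_{n,k}$ for all $n \in \N_0$ and
$k \in \Z$, so $\phi_{n,k} = 0$ unless $0 \le k \le n$ and $n-k$ is even. The
following lemma is classical; a short direct proof is given by Inglis, Richardson
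and Saxl in \cite{IRS}.

\begin{lemma}\label{lemma:model}
We have $\phi_{n,k} = \sum_\lambda \chi^\lambda$, summed over the partitions
$\lambda$ of $n$ with exactly $k$ odd parts.
\end{lemma}

\begin{proof}
We may assume that $n = 2m+k$ with $m$, $k \in \N_0$, since otherwise both sides
are zero. Thrall's theorem (\cite{Thrall}, or \cite[I.8, Example~6]{Macdonald})
states that the permutation character of $S_{2m}$ on the cosets of $S_2 \wr S_m$
is $\sum_\alpha \chi^\alpha$, summed over the partitions $\alpha$ of $2m$ with all
parts even. Pieri's rule \cite[I.(5.17)]{Macdonald} states that
$\chi^\alpha \times \sgn_{S_k}$ induces to the sum of the $\chi^\lambda$ such that
$\lambda$ is obtained from $\alpha$ by adding $k$ boxes in distinct rows. Every
such $\lambda$ has exactly $k$ odd parts. Conversely, a partition of $n$ with $k$
odd parts arises from exactly one $\alpha$, found by subtracting $1$ from each
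odd part.
\end{proof}

The next lemma is the only calculation in the proof.

\begin{lemma}\label{lemma:count}
Let $n \ge p$ and let $\xi$ be a class function of $S_{n-p}$. Then
\[ \langle \partial\phi_{n,k}, \xi \rangle
= \langle \phi_{n-p,k-p}, \xi \rangle
+ \langle \phi_{n-2p,k}, \partial\xi \rangle, \]
where the last term is omitted if $n < 2p$.
\end{lemma}

\begin{proof}
Let $h \in S_{n-p}$ and let $Z$ be the support of $z = (n-p+1,\ldots,n)$. We
evaluate \eqref{eq:phi} at $g = hz$. Each $\sigma$ in the sum permutes the orbits
of $g$, so there are two cases.

Suppose that $\sigma$ preserves $Z$. On $Z$ it commutes with $z$, and so acts as a
power of $z$. Since $\sigma^2 = 1$ and $p$ is odd, $\sigma$ fixes $Z$ pointwise.
As $z$ is an even permutation, these $\sigma$ contribute $\phi_{n-p,k-p}(h)$ in
total.

Otherwise $\sigma$ exchanges $Z$ with the support $Y$ of one of the $p$-cycles
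$y$ in the cycle decomposition of $h$. Let $h_y$ be the permutation induced by
$h$ on the $n-2p$ points outside $Y \cup Z$. For a given $y$ there are $p$ choices
for $\sigma$ on $Y \cup Z$, one for each choice of the image of $n$ in $Y$. On the
other points, $\sigma$ is any permutation of square $1$ that commutes with $h_y$
and has $k$ fixed points. Hence
\begin{equation}\label{eq:count}
(\partial\phi_{n,k})(h) = \phi_{n-p,k-p}(h) + p\sum_y \phi_{n-2p,k}(h_y).
\end{equation}

Multiply \eqref{eq:count} by $\xi(h)$ and average over $h \in S_{n-p}$. If
$n < 2p$ the sum over $y$ is empty and we are done. If $n \ge 2p$, then the pairs
$(h,y)$ are enumerated by choosing $y$ to be any of the
$(n-p)!/\bigl(p\,(n-2p)!\bigr)$ cycles of length $p$ in $S_{n-p}$, and then $h_y$
to be any permutation of the remaining $n-2p$ points. Since
$\xi(h) = (\partial\xi)(h_y)$, the second term of \eqref{eq:count} contributes
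\[ \frac{p}{(n-p)!} \cdot \frac{(n-p)!}{p\,(n-2p)!}
\sum_{x \in S_{n-2p}} \phi_{n-2p,k}(x)\, (\partial\xi)(x)
= \langle \phi_{n-2p,k}, \partial\xi\rangle. \qedhere \]
\end{proof}

\section{Proofs of Theorem~\ref{thm:values} and Theorem~\ref{thm:main}}

Write $w = w_k(\gamma)$, $n = |\gamma| + wp$ and $\Psi = \Psi_k^\gamma$. By
Lemma~\ref{lemma:model}, $\Psi$ is the sum of those constituents $\chi^\lambda$ of
$\phi_{n,k}$ for which $\lambda$ has $p$-core $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
By Theorem~\ref{thm:MN}, $\partial\Psi$ involves only characters $\chi^\mu$ such
that $\mu$ has $p$-core $\gamma$, and $\partial(\phi_{n,k} - \Psi)$ involves none
of these. Let $\mu$ be a partition of $n-p$ with $p$-core $\gamma$, and so of
weight $w-1$. By Lemma~\ref{lemma:count},
\[ \langle \partial\Psi, \chi^\mu \rangle
= \langle \partial\phi_{n,k}, \chi^\mu\rangle
= \langle \phi_{n-p,k-p}, \chi^\mu \rangle
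+ \langle \phi_{n-2p,k}, \partial\chi^\mu\rangle. \]
The partitions appearing in $\partial\chi^\mu$ have $p$-core $\gamma$ and weight
$w-2$. By the minimality of $w$, none of them has exactly $k$ odd parts, so the
last term, if present, is zero by Lemma~\ref{lemma:model}. Applying the same lemma
to $\phi_{n-p,k-p}$ gives
\[ \partial\Psi = \sum_{\mu \in \mathcal{F}} \chi^\mu, \]
where $\mathcal{F}$ is the set of partitions with $p$-core $\gamma$, weight $w-1$
and exactly $k-p$ odd parts.

Suppose that $\mathcal{F}$ is non-empty. Then $k \ge p$ and
$w_{k-p}(\gamma) \le w-1$. Appending $p$ parts equal to $1$ to an element of
$\E_{k-p}(\gamma)$ adds one $p$-hook and $p$ odd parts, so we also have
$w \le w_{k-p}(\gamma)+1$. Hence $w_{k-p}(\gamma) = w-1$. Conversely, if $k \ge p$
and $w_{k-p}(\gamma) = w-1$, then $\mathcal{F} = \E_{k-p}(\gamma)$ by definition.
Thus $\partial\Psi = \Psi_{k-p}^\gamma$ in this case, and $\partial\Psi = 0$ in
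all others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since some partition of $n$ has exactly $k$ odd parts, $n = 2m+k$ for some
$m \in \N_0$. By Theorem~\ref{thm:standard}(i), $\Psi$ is the character of a direct
summand $U$ of $H^{(2^m;\,k)}$. Any element of order $p$ in $S_n$ has a $p$-cycle,
and so is conjugate to $hz$ for some $h \in S_{n-p}$. By
Theorem~\ref{thm:values} and our hypothesis, $\Psi$ vanishes on all such elements.
Therefore $U$ is projective, by Lemma~\ref{lemma:test}.

By Theorem~\ref{thm:standard}(ii) there are $p$-regular partitions
$\nu_1, \ldots, \nu_c$ such that $\Psi = \psi^{\nu_1} + \cdots + \psi^{\nu_c}$.
Comparing coefficients of $\chi^\mu$ gives
\[ d_{\mu\nu_1} + \cdots + d_{\mu\nu_c} = \begin{cases}
1 & \text{if $\mu \in \E_k(\gamma)$,} \\ 0 & \text{otherwise.} \end{cases} \]
Decomposition numbers are non-negative integers. So each $d_{\mu\nu_j}$ is $0$ or
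$1$, and $\E_k(\gamma)$ is the disjoint union of the sets
$\X_j = \{ \mu : d_{\mu\nu_j} = 1 \}$. By Theorem~\ref{thm:standard}(iii), $\nu_j$
belongs to $\X_j$ and dominates all its elements, so it is the unique maximal
element of $\X_j$.
\end{proof}

\section{Applications of Theorem~\ref{thm:values}}

We first show that the hypothesis of Theorem~\ref{thm:main} is necessary.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Here $w_k(\gamma) \ge 1$, so $n \ge p$, and Theorem~\ref{thm:values} gives
$\Psi_k^\gamma(z) = \Psi_{k-p}^\gamma(1) > 0$. If the conclusion of
Theorem~\ref{thm:main} held, then
$\Psi_k^\gamma = \psi^{\nu_1} + \cdots + \psi^{\nu_c}$ would be the character of a
projective lattice. Such a lattice is free on restriction to $\langle z \rangle$,
so its character vanishes at $z$, a contradiction.
\end{proof}

We end by displaying the cancellation that Theorem~\ref{thm:values} predicts in a
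small case.

\begin{example}
Take $p=3$, $\gamma = (3,1,1)$ and $k=0$, as in \cite[Example~6.2]{GW}. Then
$w_0(\gamma) = 3$ and $n=14$, and $\E_0(\gamma)$ consists of the four partitions on
the left below. Theorem~\ref{thm:MN} gives
\begin{align*}
\partial\chi^{(8,4,2)}   &= \chi^{(5,4,2)}, \\
\partial\chi^{(6,6,2)}   &= -\chi^{(5,4,2)} + \chi^{(6,3,2)}, \\
\partial\chi^{(6,4,4)}   &= -\chi^{(6,3,2)} + \chi^{(6,4,1)}, \\
\partial\chi^{(6,4,2,2)} &= -\chi^{(6,4,1)}.
\end{align*}
The right-hand sides sum to zero, as required. No non-empty proper subset of them
does so. Since each $\psi^\nu$ vanishes on elements of order divisible by $p$, it
follows that $c=1$, and so $\Psi_0^\gamma = \psi^{(8,4,2)}$.
\end{example}

\end{document}
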